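\documentclass{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[colorlinks=true]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}{Remark}
\numberwithin{equation}{section}

\renewcommand{\epsilon}{\varepsilon}
\renewcommand{\phi}{\varphi}
\newcommand{\C}{\mathbb{C}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\cB}{\mathcal{B}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\cI}{\mathcal{I}}
\newcommand{\cK}{\mathcal{K}}
\DeclareMathOperator{\HD}{HD}
\DeclareMathOperator{\diam}{diam}
\DeclareMathOperator{\re}{Re}

\title[Hausdorff Dimension Along Parabolic Arcs]{Hausdorff dimension along
parabolic arcs of the multicorns: an elementary proof of real-analyticity}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
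Mukherjee showed that the Hausdorff dimension of the Julia set varies
real-analytically along each parabolic arc of a multicorn. His proof combines a
complex quasiconformal deformation of the arc with a theorem of Skorulski and
Urba\'nski, which rests on nice sets and the thermodynamic formalism of infinite
iterated function systems. We give a short proof from textbook results. Cutting
the tree of inverse branches on a single simply connected domain yields an
explicit compact operator that is holomorphic in the parameter. The dimension is
the exponent at which the leading eigenvalue of this operator equals one.
\end{abstract}

\maketitle

\section{Introduction}\label{intro}

Fix an integer $d\geq 2$, and let $f_c(z)=\overline{z}^d+c$ for $c\in\C$. We
write $K(f_c)$ for the set of points with bounded orbit under $f_c$. Its boundary
$J(f_c)$ is the \emph{Julia set}, and $\C\setminus J(f_c)$ is the \emph{Fatou
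set}. These sets do not change if $f_c$ is replaced by an even iterate, which is
an ordinary polynomial.

\begin{definition}[Multicorns]
The parameters $c$ for which $K(f_c)$ is connected form the \emph{multicorn}
$\mathcal{M}_d^*$.
\end{definition}

Inside a hyperbolic component of $\mathcal{M}_d^*$, the Hausdorff dimension
$\HD(J(f_c))$ is real-analytic in $c$ by a theorem of Ruelle \cite{Ru}. A
component of odd period is bounded by finitely many cusps and \emph{parabolic
arcs}, along which a parabolic cycle persists \cite{MNS}. The maps on these arcs
are not expanding, but Mukherjee \cite[Theorem 1.2]{Mu} showed that Ruelle's
conclusion survives. Our purpose is to give a simpler proof of his theorem.

\begin{theorem}[Real-analyticity Along Parabolic Arcs]\label{main}
If $c:\R\to\mathcal{C}$ is the critical Ecalle height parametrization of a
parabolic arc $\mathcal{C}$ of $\mathcal{M}_d^*$, then $\HD(J(f_{c(h)}))$ is a
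real-analytic function of $h\in\R$.
\end{theorem}

The proof in \cite{Mu}, the only one we know of, has two parts. First, the
measurable Riemann mapping theorem is used to place the arc in a complex family
whose Julia sets move holomorphically. Then the analyticity is obtained from a
general theorem of Skorulski and Urba\'nski \cite{SU} on tame meromorphic
functions. That theorem relies on the existence of nice sets and on the theory of
infinite conformal iterated function systems. It also has a regularity hypothesis
on the pressure, for which \cite{Mu} appeals to the methods of Denker and
Urba\'nski \cite{DU}.

We use none of these ingredients. In Section \ref{family}, we complexify the arc
by extending a power series. We then observe that the part of the Julia set away
from the parabolic cycle lies in one simply connected domain on which all inverse
branches are defined. We follow each backward orbit for a fixed number of steps,
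and stop it as soon as it is away from the cycle. This gives finitely many
contractions, together with finitely many explicit sequences of contractions with
derivatives of order $n^{-2}$. The main saving is that we allow their images to
overlap. We only need their compositions to list every preimage once, and this
property plainly survives perturbation. Thus we have no Markov partition, nice set
or holomorphic motion to construct. In Section \ref{analytic}, the Krein--Rutman
theorem shows that the associated transfer operator has an analytic leading
eigenvalue, and we prove Bowen's formula for it directly. The results that we
quote are stated in Section \ref{background}.

Several of the ideas are borrowed. Skipping the passages near a parabolic point is
Schweiger's jump transformation, used in conformal dynamics in \cite{ADU,MU}. Akter
and Urba\'nski \cite{AU} proved analyticity of the dimension in a family of
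parabolic cubics by means of infinite graph directed Markov systems; see also
\cite{BH} on pressure in parabolic families. Treating $z$ and $\overline z$ as
independent variables is the `mirror embedding' that Rugh \cite{Rug} used, together
with invariant cones, for hyperbolic Julia sets. His argument is the closest
precedent for Section \ref{analytic}. Compact transfer operators on such spaces
also appear in \cite{LS}, and our cone is of a standard kind (compare
\cite{Li,FN}). Estimating dimension by Poincar\'e series and by finite subsystems
is classical (compare \cite{Mc,PRS}). Our contribution is the construction in
Section \ref{family}, which makes these elementary tools sufficient.

\section{Parabolic Arcs and Classical Tools}\label{background}

Parabolic arcs and their critical Ecalle height parametrization are constructed in
\cite[Theorem 3.2]{MNS}. We need only the following part of their definition.

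\begin{quote}
The map $h\mapsto c(h)$ is real-analytic. There is an odd $k$ such that each
$f_{c(h)}$ has a cycle $\Omega_h$ of exact period $k$, on which the polynomial
$P_h:=f_{c(h)}^{\circ 2k}$ satisfies $P_h'=1$ and $P_h''\neq 0$.
\end{quote}

The polynomial $P_h$ is monic of degree $D=d^{2k}$. Put $J_h=J(f_{c(h)})=J(P_h)$
and $\delta(h)=\HD(J_h)$, and let $X_h$ be the closure of
$\{f_{c(h)}^{\circ j}(0):j\geq 1\}$. The critical values of the iterates of $P_h$
are among the points $f_{c(h)}^{\circ j}(0)$.

Recall two facts about a fixed point $p$ of multiplier $1$ of a non-linear
polynomial \cite[\S 10]{Mi}. There is a Fatou component that contains a critical
point, has $p$ on its boundary, and is attracted to $p$. Also, an orbit in the
Julia set can converge to $p$ only by landing on $p$.

\begin{lemma}[The Post-critical Set]\label{postcritical}
Every fixed point of $P_h$ of multiplier $1$ belongs to $\Omega_h$. The points
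$f_{c(h)}^{\circ j}(0)$ accumulate exactly on $\Omega_h$, and each of them lies in
a Fatou component whose boundary meets $\Omega_h$. In particular, $X_h$ is
countable, $X_h\cap J_h=\Omega_h$, and $\delta(h)\geq 1$.
\end{lemma}

\begin{proof}
Write $f=f_{c(h)}$. Let $p$ be a fixed point of $P_h$ of multiplier $1$, and let
$A$ be a Fatou component as above. Since $A$ contains a critical point of $P_h$,
we have $0\in f^{\circ i}(A)$ for some $i$. So the $f$-orbit of $0$ accumulates
exactly on the $f$-cycle of $p$. This cycle is therefore independent of $p$, and
equals $\Omega_h$. The point $f^{\circ j}(0)$ lies in $f^{\circ(i+j)}(A)$, a
connected subset of the Fatou set whose closure meets $\Omega_h$. Finally, the
critical orbits are bounded, so $J_h$ is connected and $\delta(h)\geq1$.
\end{proof}

We use Koebe's distortion theorem in the following form. For a compact subset $Q$
of a Jordan domain $V$, there is $\kappa\geq1$ such that every univalent
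$\gamma:V\to\C$ satisfies
\begin{equation}\label{koebe}
\kappa^{-1}|\gamma'(z)|\,|x-y|\leq|\gamma(x)-\gamma(y)|
\leq\kappa|\gamma'(z)|\,|x-y|\qquad(x,y,z\in Q).
\end{equation}
We also need three more textbook results.

\begin{theorem}[Krein--Rutman, {\cite[Theorem 19.3]{De}}]\label{KR}
Let $\cK$ be a closed convex cone with non-empty interior in a real Banach space,
with $\cK\cap(-\cK)=\{0\}$. Let $T$ be a compact operator that maps
$\cK\setminus\{0\}$ into the interior of $\cK$. Then the spectral radius of $T$ is
a positive, algebraically simple eigenvalue, with an eigenvector in the interior
of $\cK$. All other complex eigenvalues have smaller modulus.
\end{theorem}

\begin{theorem}[Analytic Perturbation, {\cite[IV.3, VII.1]{Ka}}]\label{kato}
Let $T_x$ be bounded operators on a complex Banach space, depending
holomorphically on finitely many parameters $x$. Suppose that the spectrum of
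$T_{x_0}$ consists of an algebraically simple eigenvalue $\rho_0\neq0$ and a
compact subset of $\{|z|<|\rho_0|\}$. Then the same holds for $x$ near $x_0$, with
a leading eigenvalue that is holomorphic in $x$.
\end{theorem}

\begin{theorem}[Separated Contractions, {\cite[Proposition 9.7]{Fa}}]\label{moran}
Let $S_1,\dots,S_q$ be contractions of a compact set $Q\subset\C$ into itself,
with disjoint images and with $|S_i(x)-S_i(y)|\geq b_i|x-y|$ for some $b_i>0$. If
$\sum b_i^t\geq1$, then the non-empty compact set $L=\bigcup S_i(L)$ has
$\HD(L)\geq t$.
\end{theorem}

\section{Constructing an Analytic Family of Contractions}\label{family}

Theorem \ref{main} is a local statement, so we fix $h_0\in\R$. Objects belonging
to the parameter $h_0$ are written without a subscript: $P$, $J$, $X$, $\Omega$,
and so on. The letter $\Lambda$ denotes a disk in $\C$ centered at $h_0$, which we
shrink finitely many times.

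\begin{lemma}[Complexifying the Arc]\label{complexify}
The family $P_h$ extends to a holomorphic family $(P_w)_{w\in\Lambda}$ of monic
polynomials. Each $p\in\Omega$ extends to a holomorphic function $p(w)$ with
$P_w(p(w))=p(w)$, $P_w'(p(w))=1$ and $a(w):=\frac12P_w''(p(w))\neq0$.
\end{lemma}

\begin{proof}
The coefficients of $P_h$ are real-analytic in $h$, so they extend holomorphically.
Since $P''(p)\ne0$, the equation $P_w'(z)=1$ has a unique solution $p(w)$ near $p$.
It is holomorphic in $w$, and $a(w)\neq0$. As $h\to h_0$ in $\R$, the points of
$\Omega_h$ stay bounded and can accumulate only at fixed points of $P$ of
multiplier $1$, that is, on $\Omega$. So for real $h$ near $h_0$, the $k$ points
of $\Omega_h$ are the $k$ points $p(h)$. Thus $P_w(p(w))=p(w)$ for real $w$ near
$h_0$, and hence for all $w\in\Lambda$.
\end{proof}

A point $p\in\Omega$ is not a critical value of $P$. Hence there is a disk $B_p$
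centered at $p$ such that $P_w$ has $D$ inverse branches that are holomorphic in
$(w,z)$ near $\overline\Lambda\times\overline{B_p}$. One of them, $g_w$, fixes
$p(w)$. We call the others \emph{exit branches}. In the coordinate
$u_w(z)=1/(a(w)(z-p(w)))$, the map $g_w$ becomes $G_w(u)=u+1+O(1/u)$, uniformly in
$w$. So there are $M,C>0$ such that, for $w\in\Lambda$ and $|u|\geq M$,
\begin{equation}\label{local}
u_w^{-1}(u)\in B_p,\qquad |G_w(u)-u-1|\leq\tfrac12,\qquad
|G_w'(u)-1|\leq C|u|^{-2}\leq\tfrac12 .
\end{equation}

Exit branches send $p$ outside $\Omega$. We can therefore fix $r>0$ so small that,
at the parameter $h_0$ and for all $p,q\in\Omega$:
\begin{itemize}
\item $|u(z)|>M$ for $z\in B(p,2r)$;
\item the image of $B(p,r)$ under an inverse branch of $P$ meets $B(q,r)$ only if
that branch is $g$ and $q=p$.
\end{itemize}
Let $Y=J\setminus\bigcup_{p\in\Omega}B(p,r)$. This compact set is non-empty, as it
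contains $P^{-1}(\Omega)\setminus\Omega$.

\begin{lemma}\label{domain}
Some bounded simply connected domain $U$ contains $Y$ and is disjoint from $X$.
\end{lemma}

\begin{proof}
Let $W$ be the component of $\widehat\C\setminus Y$ containing the basin of
infinity. Each disk $B(p,r)$ misses $Y$ and meets this basin, so it lies in $W$.
Hence so does every Fatou component whose boundary meets $\Omega$. By Lemma
\ref{postcritical}, $X\subset W$, and $X$ accumulates only on the finite set
$\Omega$. We can thus cover $X\cup\{\infty\}$ by finitely many disjoint closed
round disks in $W$, one of them centered at $\infty$. Join these disks in a chain
by disjoint arcs in $W$ that meet the disks only at their endpoints. The union of
the disks and arcs is connected and does not separate the sphere. Let $U$ be its
complement.
\end{proof}

Taking images of two concentric disks under a Riemann map onto $U$, we obtain a
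closed smooth Jordan domain $Q$ and an open Jordan domain $V$ with
\[
Y\subset\operatorname{int}Q,\qquad Q\subset V,\qquad\overline V\subset U.
\]
Since $U$ misses $X$, all $D^n$ inverse branches of $P^{\circ n}$ are defined on
$U$. We call such a map $\gamma$ a \emph{branch of level} $n(\gamma)=n$. The
branches form a tree: the root is the identity, the parent of $\gamma$ is
$P\circ\gamma$, and every branch has $D$ children.

A \emph{continuation} of $\gamma$ is a holomorphic map $(w,z)\mapsto\gamma_w(z)$
on $\Lambda\times V$ with $\gamma_{h_0}=\gamma$ and
$P_w^{\circ n(\gamma)}\circ\gamma_w=\mathrm{id}$. The last identity shows that
$\gamma_w(z)$ is never critical for $P_w^{\circ n(\gamma)}$. By the implicit
function theorem, two continuations of the same level that agree at one point of
$\Lambda\times V$ agree everywhere.

We come to the main lemma. The idea is that a backward orbit in $J$ can avoid $Y$
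only by following $g$ towards a parabolic point. If we cut the tree at the returns
to $Y$, then all but finitely many of the remaining branches are given by explicit
formulas, and these formulas make sense for nearby parameters.

\begin{lemma}[Cutting the Tree]\label{tree}
If $\Lambda$ is small enough, there are disjoint non-empty sets of branches $\cI$
and $\cE$, all admitting continuations, with the following properties.
\begin{enumerate}
\item The number of elements of $\cI\cup\cE$ of any one level is bounded. For
suitable holomorphic logarithms,
\[
\log\gamma_w'(z)=-2\log(1+n(\gamma))+O(1)
\]
uniformly in $\gamma\in\cI\cup\cE$ and $(w,z)\in\Lambda\times V$.
\item For $\psi\in\cE$ and $w\in\Lambda$, we have $\psi_w(V)\subset Q$ and
$|\psi_w'|\leq\frac12$ on $V$.
\item For $(w,z)\in\Lambda\times V$ and $n\geq0$, each point of
$(P_w^{\circ n})^{-1}(z)$ has exactly one expression
\[
\eta_w\circ\psi_{1,w}\circ\dots\circ\psi_{m,w}(z)
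\qquad(\eta\in\cI,\ m\geq0,\ \psi_i\in\cE)
\]
in which the levels add up to $n$.
\end{enumerate}
\end{lemma}

\begin{proof}
Fix $z_0\in Y$, and $\epsilon\in(0,r)$ such that $Q$ contains the
$2\epsilon$-neighborhood of $Y$. The branches are uniformly bounded on $U$, and
any limit $\gamma_\infty$ of branches $\gamma_j$ with levels $n_j\to\infty$ is
constant. Indeed, otherwise a fixed neighborhood of $\gamma_\infty(z_0)\in J$
would lie in $\gamma_j(U)$ for all large $j$. Then $P^{\circ n_j}$ would map it
into the bounded set $U$, although it contains escaping points. So there is
$N\geq1$ such that
\begin{equation}\label{shrink}
\diam\gamma(\overline V)<\epsilon\quad\text{and}\quad
\sup_V|\gamma'|<\tfrac14\qquad\text{whenever }n(\gamma)\geq N.
\end{equation}

Call $\gamma$ a \emph{return} if $n(\gamma)\geq N$ and $\gamma(z_0)\in Y$. Let
$\cI$ consist of the branches that are not returns and have no return among their
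ancestors. Let $\cE$ consist of the returns whose parent is in $\cI$. Thus
$\mathrm{id}\in\cI$, and the other elements of $\cI\cup\cE$ are exactly the
children of elements of $\cI$.

Suppose that $\gamma\in\cI$ has level at least $N$. Then $\gamma(z_0)\in B(p,r)$
for some $p\in\Omega$. So $\gamma(\overline V)\subset B(p,2r)\setminus\{p\}$ by
\eqref{shrink}, where $p$ is omitted because it is fixed and lies outside $U$. On
$\overline V$, the children of $\gamma$ are $g\circ\gamma$ and the maps
$s\circ\gamma$, where $s$ is an exit branch at $p$. The latter are returns, by the
choice of $r$. It follows that $\cE\neq\emptyset$, and that $\cI\cup\cE$ consists
of a finite set and finitely many sequences
\begin{equation}\label{chains}
(g^{\circ j}\circ\gamma)_{j\geq0}\ \text{ in }\cI,\qquad
(s\circ g^{\circ j}\circ\gamma)_{j\geq0}\ \text{ in }\cE.
\end{equation}
Here all the sets $g^{\circ j}(\gamma(\overline V))$ lie in
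$B(p,2r)\setminus\{p\}$, so by \eqref{local}, $\re u$ increases by at least
$\frac12$ at each step. After moving finitely many terms to the finite set, we may
assume that $\re u>M$ on $\gamma(\overline V)$ for each $\gamma$ in
\eqref{chains}.

\emph{Proof of (1).} By the implicit function theorem, any single branch has a
continuation that is holomorphic near $\overline\Lambda\times\overline V$, if
$\Lambda$ is small. Its derivative then has a bounded holomorphic logarithm. We
apply this to the finite set and to the finitely many $\gamma$ in \eqref{chains}.
For the latter, we may assume that $v_0=u_w(\gamma_w(z))$ stays in a compact subset
of $\{\re u>M\}$. By \eqref{local}, the points $v_j=G_w^{\circ j}(v_0)$ satisfy
\[
M+j/2\leq\re v_j\leq|v_j|\leq|v_0|+3j/2 .
\]
So $g_w^{\circ j}\circ\gamma_w$ and $s_w\circ g_w^{\circ j}\circ\gamma_w$ are
defined on $\Lambda\times V$ for all $j$, and they continue the branches
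\eqref{chains}. The chain rule gives
\[
(g_w^{\circ j})'(\gamma_w(z))=\frac{v_0^2}{v_j^2}\prod_{i<j}G_w'(v_i).
\]
For principal logarithms, $\log v_j=\log(1+j)+O(1)$ and
$\log G_w'(v_i)=O((1+i)^{-2})$. The remaining factors $\gamma_w'$ and $s_w'$ have
bounded holomorphic logarithms, and the levels in \eqref{chains} are $j+O(1)$.
This proves (1).

\emph{Proof of (2).} By \eqref{shrink}, each $\psi\in\cE$ maps $V$ into the
$\epsilon$-neighborhood of $Y$, with $|\psi'|<\frac14$. The functions $\psi_w(z)$
and $\psi_w'(z)$ just constructed are bounded uniformly in $\psi$, $w$ and $z$. By
the Schwarz lemma in $w$, they differ from $\psi(z)$ and $\psi'(z)$ by
$O(|w-h_0|)$, uniformly in $\psi$ and $z$. So (2) holds after shrinking $\Lambda$.

\emph{Proof of (3).} We use induction on $n$, the case $n=0$ being trivial. In an
expression of total level $n$, replace $\eta$ by one of its $D$ children. If the
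child is in $\cE$, count it as a new first factor $\psi$, and take the identity as
the new $\eta$. Every expression of total level $n+1$ arises exactly once in this
way. By the uniqueness property of continuations, the values of the $D$ new
expressions are distinct, and $P_w$ maps them to the value of the old one. Hence
they are all of its preimages.
\end{proof}

\section{Transfer Operators and Real-Analyticity of the Dimension}\label{analytic}

The weight $|\psi_h'(z)|^t$ is not holomorphic in $z$, so we treat $\overline z$
as a second variable. Write $V^*$ and $Q^*$ for the complex conjugates of $V$ and
$Q$. Let $\cB$ be the Banach space of bounded holomorphic functions on
$V\times V^*$. For $\phi\in\cB$ we abbreviate $\phi(z,\overline z)$ to $\phi(z)$.
By the identity theorem, $\phi$ is determined by the values $\phi(z)$, $z\in Q$.

Let $\ell_\psi(w,z)=\log\psi_w'(z)$ be as in Lemma \ref{tree}. For $w\in\Lambda$
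and $\re t>\frac12$, define
\[
T_{w,t}\phi(z,\zeta)=\sum_{\psi\in\cE}
\exp\Big(\frac t2\Big(\ell_\psi(w,z)
+\overline{\ell_\psi(\overline w,\overline\zeta)}\Big)\Big)\,
\phi\Big(\psi_w(z),\overline{\psi_{\overline w}(\overline\zeta)}\Big).
\]
Each term is holomorphic in $(w,t,z,\zeta)$. By Lemma \ref{tree}(1,2), its modulus
is at most
\[
e^{C|t|}\,(1+n(\psi))^{-2\re t}\sup_{Q\times Q^*}|\phi|
\]
for some constant $C$, and these bounds are summable over $\cE$. So $T_{w,t}$ is a
bounded operator on $\cB$, locally uniformly in $(w,t)$. By Cauchy's estimates, it
is holomorphic in $(w,t)$ for the operator norm. It is compact by Montel's theorem,
since the bound involves $\phi$ only on the compact set $Q\times Q^*$.

From now on, $h\in\Lambda$ and $t>\frac12$ are real. For a word
$\omega=(\psi_1,\dots,\psi_m)\in\cE^m$, put
$\omega_h=\psi_{1,h}\circ\dots\circ\psi_{m,h}$. Then
\begin{equation}\label{real}
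T_{h,t}^m\phi(z)=\sum_{\omega\in\cE^m}|\omega_h'(z)|^t\,\phi(\omega_h(z))
\qquad(z\in V).
\end{equation}
Let $\rho(h,t)$ be the spectral radius of $T_{h,t}$.

\begin{lemma}[The Leading Eigenvalue]\label{eigenvalue}
The number $\rho(h,t)$ is a positive eigenvalue of $T_{h,t}$, with an eigenfunction
that is positive on $Q$. Moreover,
\begin{equation}\label{growth}
\sum_{\omega\in\cE^m}|\omega_h'(z)|^t\asymp\rho(h,t)^m ,
\end{equation}
with constants independent of $m\geq 0$ and $z\in Q$. The function $\rho$ is
real-analytic in $(h,t)$, and $\partial\rho/\partial t<0$.
\end{lemma}

\begin{proof}
Let $\cB_\R$ consist of those $\phi\in\cB$ with $\phi(z)\in\R$ for all $z\in V$.
These are the fixed points of the antilinear involution
$\phi(z,\zeta)\mapsto\overline{\phi(\overline\zeta,\overline z)}$, so $\cB$ is the
complexification of $\cB_\R$. By \eqref{real}, $T=T_{h,t}$ preserves $\cB_\R$.

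By Lemma \ref{tree}(1) and Cauchy's estimates, there is $C_0$ with
$|\psi_h''/\psi_h'|\leq C_0$ on $Q$ for all $\psi\in\cE$. Put $A=2tC_0+2$ and
\[
\cK=\{\phi\in\cB_\R:\ |\nabla\phi(z)|\leq A\phi(z)\text{ for all }z\in Q\},
\]
where $\nabla\phi$ is the gradient of the real function $z\mapsto\phi(z)$. This is
a closed convex cone with $\cK\cap(-\cK)=\{0\}$. If the inequality is strict on all
of $Q$, then $\phi$ is an interior point of $\cK$, again by Cauchy's estimates.

Let $\phi\in\cK\setminus\{0\}$. If $\phi$ had a zero in $Q$, then Gronwall's
inequality along paths in $Q$ would make it vanish on $Q$, and hence identically.
So $\phi>0$ and $T\phi>0$ on $Q$. Differentiating \eqref{real} for $m=1$, and using
$|\psi_h'|\leq\frac12$, we get
\[
|\nabla T\phi|\leq\sum_{\psi\in\cE}|\psi_h'|^t\Big(tC_0+\frac A2\Big)\,
\phi\circ\psi_h=(A-1)\,T\phi\qquad\text{on }Q.
\]
Thus $T\phi$ is an interior point of $\cK$, and Theorem \ref{KR} gives the first
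assertion. The eigenfunction lies between two positive constants on $Q$, so
\eqref{real} gives \eqref{growth}.

As $T$ is compact, Theorem \ref{KR} also verifies the hypothesis of Theorem
\ref{kato} at every real $(h,t)$. Hence $\rho$ is real-analytic. Finally,
\eqref{growth} and $|\omega_h'|\leq2^{-m}$ give
$\rho(h,t+\tau)\leq2^{-\tau}\rho(h,t)$ for $\tau>0$. So
$\partial\rho/\partial t\leq-\rho\log2<0$.
\end{proof}

\begin{lemma}[Bowen's Formula]\label{bowen}
If $\rho(h,t)<1$, then $\delta(h)\leq t$. If $\rho(h,t)>1$, then
$\delta(h)\geq t$.
\end{lemma}

\begin{proof}
Suppose that $\rho(h,t)<1$. For $z\in\C\setminus X_h$, consider the Poincar\'e
series
\[
S(z)=\sum_{n\geq0}\ \sum_{P_h^{\circ n}(y)=z}|(P_h^{\circ n})'(y)|^{-t}.
\]
For $z\in Q\setminus X_h$, Lemma \ref{tree}(1,3) and \eqref{growth} give
\[
S(z)\leq\Big(\sum_{\eta\in\cI}\sup_V|\eta_h'|^t\Big)
\sum_{m\geq0}\ \sum_{\omega\in\cE^m}|\omega_h'(z)|^t<\infty .
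\]
Let $B$ be a disk whose closure misses $X_h$. By \eqref{koebe}, $S$ is comparable
throughout $B$ to $\sum_\gamma(\diam\gamma(B))^t$, where $\gamma$ runs over the
inverse branches on $B$ of all iterates of $P_h$. Hence $\{S<\infty\}$ is open and
closed in $\C\setminus X_h$, which is connected because $X_h$ is countable. So
$\sum_\gamma(\diam\gamma(B))^t<\infty$ for every such $B$.

A point whose orbit visits $B$ infinitely often lies in infinitely many of the sets
$\gamma(B)$. Such points therefore form a set of zero $t$-dimensional Hausdorff
measure. Countably many disks $B$ cover $\C\setminus X_h$. So, outside a set of
measure zero, every point of $J_h$ has an orbit that accumulates only on
$J_h\cap X_h=\Omega_h$. Since $\Omega_h$ is a finite set of fixed points of $P_h$,
such an orbit converges to one of them, and therefore lands on it. This happens
for only countably many points. Thus $\delta(h)\leq t$.

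Now suppose that $\rho(h,t)>1$, and let $\phi$ be the positive eigenfunction. The
series for $T_{h,t}\phi$ converges uniformly, so there are a finite set
$\cF\subset\cE$ and $\mu>1$ with
$\sum_{\psi\in\cF}|\psi_h'|^t\,\phi\circ\psi_h\geq\mu\phi$ on $Q$. Fix $z\in Q$.
Iterating, we get $\sum_{\omega\in\cF^m}|\omega_h'(z)|^t\geq\mu^m/C_1$ with $C_1$
independent of $m$. The total levels of the words in $\cF^m$ take at most $C_2m$
values, where $C_2$ is the largest level in $\cF$. So there is a set
$\cF_m\subset\cF^m$ of words of one common total level $n$ with
\[
\sum_{\omega\in\cF_m}|\omega_h'(z)|^t\geq\frac{\mu^m}{C_1C_2m}.
\]
By Lemma \ref{tree}(3), the maps $\omega_h:V\to Q$, $\omega\in\cF_m$, are distinct
inverse branches of the same map $P_h^{\circ n}$. Hence they are univalent and have
disjoint images. By \eqref{koebe}, for large $m$ they are contractions of $Q$ that
satisfy the hypotheses of Theorem \ref{moran} with
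$b_\omega=|\omega_h'(z)|/\kappa$. The resulting compact set $L$ is invariant under
$P_h^{\circ n}$, and $|(P_h^{\circ n})'|\geq2^m$ on $L$. So $L\subset J_h$, and
$\delta(h)\geq\HD(L)\geq t$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
Let $h\in\Lambda\cap\R$. By Lemma \ref{postcritical}, $\delta(h)\geq1>\frac12$. By
Lemma \ref{bowen}, $\rho(h,t)\geq1$ for $\frac12<t<\delta(h)$, and
$\rho(h,t)\leq1$ for $t>\delta(h)$. Hence $\rho(h,\delta(h))=1$. By Lemma
\ref{eigenvalue}, $\rho$ is real-analytic with $\partial\rho/\partial t<0$. So
$t=\delta(h)$ is the only solution of $\rho(h,t)=1$, and the analytic implicit
function theorem shows that $\delta$ is real-analytic near $h_0$. Since $h_0\in\R$
was arbitrary, the theorem follows.
\end{proof}

\begin{remark}
With infinitely many contractions, one has to know that the dimension lies strictly
above the exponent at which the transfer operator stops converging. This is the
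role of the regularity hypothesis in \cite{SU}. Here the operator visibly converges
for $t>\frac12$, so the connectedness of the Julia set settles the matter.
\end{remark}

\begin{thebibliography}{MNS}

\bibitem[ADU]{ADU}
J. Aaronson, M. Denker and M. Urba\'nski,
Ergodic theory for Markov fibred systems and parabolic rational maps,
\emph{Trans. Amer. Math. Soc.}, \textbf{337} (1993), 495--548.

\bibitem[AU]{AU}
H. Akter and M. Urba\'nski,
Real analyticity of Hausdorff dimension of Julia sets of parabolic polynomials
$f_\lambda(z)=z(1-z-\lambda z^2)$,
\emph{Illinois J. Math.}, \textbf{55} (2011), 157--184.

\bibitem[BH]{BH}
F. Bianchi and Y. M. He,
Pressure path metrics on parabolic families of polynomials, arXiv:2409.10462.

\bibitem[De]{De}
K. Deimling,
\emph{Nonlinear Functional Analysis}, Springer, Berlin, 1985.

\bibitem[DU]{DU}
M. Denker and M. Urba\'nski,
Hausdorff and conformal measures on Julia sets with a rationally indifferent
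periodic point,
\emph{J. London Math. Soc. (2)}, \textbf{43} (1991), 107--118.

\bibitem[Fa]{Fa}
K. Falconer,
\emph{Fractal Geometry: Mathematical Foundations and Applications},
2nd edition, Wiley, 2003.

\bibitem[FN]{FN}
R. S. Falk and R. D. Nussbaum,
A new approach to numerical computation of Hausdorff dimension of iterated
function systems: applications to complex continued fractions, arXiv:1612.00869.

\bibitem[Ka]{Ka}
T. Kato,
\emph{Perturbation Theory for Linear Operators}, 2nd edition, Springer, 1976.

\bibitem[LS]{LS}
G. Levin and G. \'Swi\c{a}tek,
Limit drift for complex Feigenbaum mappings, arXiv:1801.05303.

\bibitem[Li]{Li}
C. Liverani,
Decay of correlations,
\emph{Ann. of Math.}, \textbf{142} (1995), 239--301.

\bibitem[MaU]{MU}
R. D. Mauldin and M. Urba\'nski,
Parabolic iterated function systems,
\emph{Ergodic Theory Dynam. Systems}, \textbf{20} (2000), 1423--1447.

\bibitem[Mc]{Mc}
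C. T. McMullen,
Hausdorff dimension and conformal dynamics II: geometrically finite rational maps,
\emph{Comment. Math. Helv.}, \textbf{75} (2000), 535--593.

\bibitem[Mi]{Mi}
J. Milnor,
\emph{Dynamics in One Complex Variable}, 3rd edition, Princeton University Press,
2006.

\bibitem[Mu]{Mu}
S. Mukherjee,
Parabolic arcs of the multicorns: real-analyticity of Hausdorff dimension, and
singularities of $\mathrm{Per}_n(1)$ curves,
\emph{Discrete Contin. Dyn. Syst.}, \textbf{37} (2017), 2565--2588;
arXiv:1410.1180.

\bibitem[MNS]{MNS}
S. Mukherjee, S. Nakane and D. Schleicher,
On multicorns and unicorns II: bifurcations in spaces of antiholomorphic
polynomials,
\emph{Ergodic Theory Dynam. Systems}, \textbf{37} (2017), 859--899.

\bibitem[PRS]{PRS}
F. Przytycki, J. Rivera-Letelier and S. Smirnov,
Equality of pressures for rational functions,
\emph{Ergodic Theory Dynam. Systems}, \textbf{24} (2004), 891--914.

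\bibitem[Ru]{Ru}
D. Ruelle,
Repellers for real analytic maps,
\emph{Ergodic Theory Dynam. Systems}, \textbf{2} (1982), 99--107.

\bibitem[Rug]{Rug}
H. H. Rugh,
On the dimensions of conformal repellers. Randomness and parameter dependency,
\emph{Ann. of Math.}, \textbf{168} (2008), 695--748; arXiv:math/0406114.

\bibitem[SU]{SU}
B. Skorulski and M. Urba\'nski,
Finer fractal geometry for analytic families of conformal dynamical systems,
\emph{Dynamical Systems}, \textbf{29} (2014), 369--398.

\end{thebibliography}
\end{document}
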